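\documentclass[aps,prb]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Complete solution of an integrable ferromagnetic Kondo model with a scalar potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Wang--Eckern model, in which two interacting half-chains are coupled to a spin-$S$ impurity by a ferromagnetic exchange $J$ and a scalar potential $V$. The impurity partition function is obtained for all $S$, all real $V$ and all temperatures and magnetic fields, with every boundary bound state included. It is the Casorati determinant of a second-order difference equation whose coefficients are fixed by the bulk thermodynamic Bethe ansatz. The ground state energy turns out to be an elementary analytic function of $V$. The residual entropy is $\ln(2S+1)$ and the residual moment is $S$ for every $V$. The screened phase at $V<|SJ|$ and the sequence of quantum phase transitions reported for this model are therefore absent. The Furusaki--Nagaosa composite exists only as an excited state, and its excitation energy is found in closed form.
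\end{abstract}
\maketitle

\section{Introduction}

Local perturbations have drastic effects in a one-dimensional metal. Kane and Fisher \cite{KF} showed that a weak potential cuts a repulsive Luttinger liquid in two at low energies. Lee and Toner \cite{LT} found that the interactions change the dependence of the Kondo temperature on the exchange coupling. Furusaki and Nagaosa \cite{FN} then argued that even a ferromagnetic exchange can screen a local moment: the impurity first binds one electron, and the host screens the composite. A repulsive potential opposes the first step, so one would like to know which of the two couplings prevails.

Wang and Eckern \cite{WE} constructed an integrable model to decide this question. They concluded that the Furusaki--Nagaosa screening takes place for $V<|SJ|$, and that the impurity splits into two ``ghost spins'' depending on $V$. They also found a residual entropy that jumps whenever $2V/|J|$ crosses an integer. Similar results were reported for spin chains and $t$--$J$ chains \cite{ghost}. However, that calculation retains at most one boundary root of the Bethe ansatz equations. A sign that states are missing is that its residual entropy tends to zero for large integer $2V/|J|$, although the spin decouples in this limit.

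The importance of the other boundary roots has recently been made clear by Zhakenov, Kattel and Andrei \cite{ZKA}. They classified the boundary strings of a Heisenberg chain with a boundary spin $1/2$ and summed the towers of states built on them. The method has been applied to superconducting leads \cite{KZA} and to the Takhtajan--Babujian chain \cite{ZKGA}. It proceeds one parameter interval at a time. In the model of Ref.~\cite{WE} the wall can bind charge, spin and channel rapidities together, and to our knowledge the towers have never been summed.

In this paper we obtain their sum without enumerating them. After one half-chain is folded onto the other, the Hamiltonian is
\begin{equation}
\mathcal H=-\sum_j\partial_j^2+c\sum_{i<j}(P^c_{ij}-P^s_{ij})\delta(x_i-x_j)+\sum_j(J\,\boldsymbol\tau_j\cdot\mathbf S+V)\delta(x_j),
\label{H}
\end{equation}
with $0\le x_j\le L$ and $c>0$. Here $P^s$ and $P^c$ exchange spins and channels (half-chains), and $\boldsymbol\tau$ are the Pauli matrices. The bulk is Schlottmann's two-band model \cite{Sch}, and integrability requires $J=-2c$. We put $p=V/2c$ and use units with $c=1$. The last term of (\ref{H}) stands for the boundary condition $\partial_j\psi=(p-\boldsymbol\tau_j\cdot\mathbf S)\psi$ at $x_j=0$. We work at chemical potential $\mu$, temperature $T=1/\beta$ and field $H\ge0$, and write
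\begin{equation}
h=\frac{H}{2T},\qquad d_n=\frac{\sinh nh}{\sinh h},\qquad \Lambda^2=\mu+\frac14 .
\end{equation}

Let $z_S(p)$ be the partition function divided by that of the gas between hard walls, in the limit $L\to\infty$. Our main result is the formula (\ref{main}) for $z_S(p)$, valid at all temperatures. At nonzero density it implies, for every $S$ and every real $p$,
\begin{equation}
z_S(p)=e^{-\beta E_i}\,[\,d_{2S+1}+o(1)\,]\qquad (T\to0,\ h\ \text{fixed}),
\label{lowT}
\end{equation}
where
\begin{equation}
E_i=\Phi(p-S-\tfrac12)+\Phi(p+S+\tfrac12),\qquad
\Phi(y)=\frac2\pi\Big[\Lambda y-(y^2+\Lambda^2)\,{\rm arccot}\frac y\Lambda\Big],
\label{Ei}
\end{equation}
and $0<{\rm arccot}<\pi$.

The derivation is exact in the sense usual for the Bethe ansatz. We assume that the Bethe states are complete, and that the two ends of a long system contribute separate factors to the partition function at $T>0$. The string hypothesis is used to derive the partition function only for walls that bind nothing. No assumption is made about the form of the boundary strings.

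Section II derives two identities between the spectra of systems with different walls. In Sec.~III they are combined with the thermodynamic Bethe ansatz (TBA) to give $z_S(p)$. Section IV treats the ground state and the Furusaki--Nagaosa state. Section V gives the low-temperature susceptibility and several independent checks, and Sec.~VI contains our conclusions.

\section{Bethe ansatz}

We work in the sector $0<x_1<\dots<x_N<L$ and attach the internal labels to the ordered positions. A Bethe state of energy $\sum_jk_j^2$ is a sum of waves $\exp\sum_jv_jx_j$, where $(v_1,\dots,v_N)$ runs over the permutations and sign changes of $(ik_1,\dots,ik_N)$. The interaction relates their amplitudes by
\begin{equation}
\psi[\dots,v+u,v,\dots]=\check S(u)\,\psi[\dots,v,v+u,\dots],\qquad
\check S(u)=-\frac{(1+uP^s)(1-uP^c)}{1-u^2}.
\label{S}
\end{equation}
A wall at $x=0$ is a condition $M(\partial_1)\psi=0$, that is,
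\begin{equation}
M(v)\psi[v,\dots]+M(-v)\psi[-v,\dots]=0 .
\label{wall}
\end{equation}
It is unchanged if $M$ is multiplied from the left by an invertible matrix even in $v$. The same wall at $x=L$ reads $M(-\partial_N)\psi=0$, and the hard wall is $M=1$.

We need three walls. With the impurity labelled $0$, they are
\begin{align}
\text{Kondo:}&\quad M=\mathcal L_{S,p}(v)=v-p+\boldsymbol\tau\cdot\mathbf S,\\
\text{channel:}&\quad M=v-p+\tfrac12-P^c_{01},\\
\text{Anderson:}&\quad M=(v-b)(v+b-1+P^s_{01}),\qquad b=1-w .
\label{And}
\end{align}
Their partition functions, relative to the hard wall, are denoted by $z_S(p)$, $B(p)$ and $X(w)$. We abbreviate $C=z_0$ (a scalar wall) and $A=z_{1/2}$.

The impurity of the channel wall carries a channel index and no spin. The Anderson wall is hard in the triplet state of the electron and a spin-$1/2$ impurity. In the singlet state it imposes $(\partial_1^2-2\partial_1+1-w^2)\psi=0$. This is the Schr\"odinger equation for a level of energy $1-w^2$ located at the wall, whose wave function is $\psi|_{x_1=0}/\sqrt2$. The Hamiltonian is self-adjoint for real $w^2$ in the norm $\int|\psi|^2+\frac12\int_{x_1=0}|\psi|^2$. It is a boundary version of the two-channel Anderson impurity \cite{BA}.

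All these partition functions are entire, in $p$ or in $w^2$. Indeed, $p$ and $-w^2$ multiply non-negative operators, and $|{\rm Tr}\,e^{F+iF'}|\le{\rm Tr}\,e^{F}$ for Hermitian $F,F'$ \cite{Bhatia}. The finite-$L$ ratios are thus locally bounded entire functions, and Vitali's theorem applies. The same inequality gives
\begin{equation}
|A(p)|\le A(1),\qquad |B(p)|\le B(1)\qquad({\rm Re}\,p\ge1).
\label{bound}
\end{equation}

Put $e_n(u)=(u+in/2)/(u-in/2)$. With a hard wall at $x=L$, the Bethe ansatz equations (BAE) are \cite{WE,Skl}
\begin{align}
e^{2ik_jL}&=\varphi(k_j)\prod_{r=\pm}\prod_\alpha e_1(k_j-r\lambda_\alpha)\prod_\gamma e_{-1}(k_j-r\nu_\gamma),\nonumber\\
\varphi_s(\lambda_\alpha)\prod_{r,j}e_1(\lambda_\alpha-rk_j)&=\prod_r\prod_{\alpha'\ne\alpha}e_2(\lambda_\alpha-r\lambda_{\alpha'}),\label{BAE}\\
\prod_{r,j}e_1(\nu_\gamma-rk_j)&=\prod_r\prod_{\gamma'\ne\gamma}e_2(\nu_\gamma-r\nu_{\gamma'}),\nonumber
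\end{align}
where $\lambda$ and $\nu$ are the spin and channel rapidities. For the Kondo wall, $\varphi=-e_{2p-2S}$ and $\varphi_s=e_{2S+2p+1}e_{2S-2p-1}$. The Anderson wall is $\mathcal L_{1/2,w-1/2}$ times the scalar $v-b$, which cancels $\varphi$. For it, $\varphi=1$ and $\varphi_s=e_{1+2w}e_{1-2w}$.

We now derive two identities. Both are obtained for generic parameters and hold everywhere by continuity.

(i) \emph{Two Kondo walls.} Let $\mathcal L$ and $\mathcal L'$ belong to two different impurities, and consider the operator $\mathcal L_N(\partial_N)\cdots\mathcal L_1(\partial_1)$. It preserves (\ref{S}) by the Yang--Baxter relation. It maps a state with the wall $\mathcal L'\mathcal L$ at $x=0$ and a hard wall at $x=L$ to a state with $\mathcal L'$ at $x=0$ and $\mathcal L$ at $x=L$. At $x=0$ this holds because $\mathcal L_1'$ commutes with $\mathcal L_2,\dots,\mathcal L_N$. At $x=L$ it holds because $\mathcal L(-v)\mathcal L(v)$ is even in $v$. For generic parameters the map is invertible on the plane waves, so the two spectra coincide.

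The product $\mathcal L_{S,p}\,\mathcal L_{1/2,\,p+S+1/2}$ is block triangular with respect to the total impurity spin $S\pm\frac12$, by the standard fusion rule \cite{KRS}. Its diagonal blocks are
\[
(v-p-S)\,\mathcal L_{S+1/2,\,p+1/2}\qquad\text{and}\qquad(v-p-S-1)\,\mathcal L_{S-1/2,\,p-1/2}.
\]
The spectrum is the union of the spectra of these blocks, and their scalar factors can be moved back to $x=L$. Letting $L\to\infty$, we obtain
\begin{equation}
z_S(p)\,A(p+S+\tfrac12)=z_{S+1/2}(p+\tfrac12)\,C(p+S)+z_{S-1/2}(p-\tfrac12)\,C(p+S+1).
\label{fusion}
\end{equation}

(ii) \emph{An Anderson wall facing a scalar wall.} We place (\ref{And}) at $x=0$ and impose $\partial_N\psi=b\psi$ at $x=L$. Put $p=w-\frac12=\frac12-b$. If no $k_j$ equals $\pm ib$, the operator $\prod_j(\partial_j-b)$ is invertible on the plane waves. It maps these states one-to-one onto the states with $\mathcal L_{1/2,p}$ at $x=0$ and a hard wall at $x=L$. This is a continuum form of the projection of Frahm and Slavnov \cite{FS}.

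In the remaining states one momentum equals $\pm ib$ exactly. The wall at $x=L$ then forces the amplitudes containing $v=-b$ to vanish. The wall at $x=0$ requires only that electron $1$ form a spin singlet with the impurity in $\psi[b,v_2,\dots]$. Define
\[
\tilde\psi[v_2,\dots,v_N]=\prod_{j\ge2}(v_j-b)\;\psi[b,v_2,\dots,v_N].
\]
These amplitudes obey (\ref{S}) and the hard-wall condition at $x=L$.

To find their condition at $x=0$, we apply (\ref{wall}) to $\psi[v,b,\dots]=\check S(u)\psi[b,v,\dots]$, where $u=v-b$. We may replace $M(v)$ by
\[
M(-v)^{-1}=\frac{u+1+P^s_{01}}{(v^2-b^2)(u+2)} .
\]
The antisymmetrizer of three spins $1/2$ vanishes. Hence, on states in which $0$ and $1$ form a singlet,
\[
(u+1+P^s_{01})(1+uP^s_{12})=u(u+2)P^s_{12}.
\]
The condition therefore reduces to
\[
\sum_\pm\big[1+(\pm v-b)P^c_{12}\big]^{-1}\tilde\psi[\pm v,\dots]=0,
\qquad\text{or}\qquad
\sum_\pm(\pm v+b-P^c_{12})\,\tilde\psi[\pm v,\dots]=0 .
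\]
This is the channel wall with parameter $p$, the channel index of electron $1$ acting as the impurity.

Every step can be reversed. These states thus correspond one-to-one to the $(N-1)$-electron states of the channel wall, with energies shifted by $-b^2$. We conclude that
\begin{equation}
C(p-\tfrac12)\,X(p+\tfrac12)=A(p)+f(p-\tfrac12)\,B(p),\qquad f(y)=e^{\beta(\mu+y^2)}.
\label{split}
\end{equation}

\section{Thermodynamic equations}

The bulk solutions of (\ref{BAE}) are real momenta, channel-singlet pairs $k=\nu\pm i/2$, and spin and channel $n$-strings. Let $\eta_1$, $\eta_2$, $\zeta_n$ and $\xi_n$ be their ratios of hole to particle densities. Let $L_1$, $L_2$, $L^s_n$ and $L^c_n$ be the corresponding functions $\ln(1+1/\eta_1)$, etc. We define
\[
a_n(u)=\frac1\pi\frac{n/2}{u^2+n^2/4},\qquad K_{nm}=\sum_{l=1}^{\min(n,m)}a_{n+m+1-2l},\qquad \epsilon(u)=2(u^2-\Lambda^2),
\]
with $a_0=\delta$ and $K_{0m}=0$. The method of Yang and Yang and of Takahashi \cite{YYT} gives
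\begin{align}
\ln\eta_1&=\beta(u^2-\mu)-h+a_1*L_2-\sum_ma_m*(L^s_m+L^c_m),\nonumber\\
\ln\eta_2&=\beta\epsilon-2h+a_1*L_1+a_2*L_2-\sum_mK_{2m}*L^s_m,\nonumber\\
\ln\zeta_n&=2nh+\sum_m(K_{n+1,m}+K_{n-1,m})*L^s_m-a_n*L_1-K_{n2}*L_2,\label{TBA}\\
\ln\xi_n&=\sum_m(K_{n+1,m}+K_{n-1,m})*L^c_m+a_n*L_1 .\nonumber
\end{align}
As usual, $\zeta_n$ and $\xi_n$ grow at least as $n^2$.

A wall that binds nothing only shifts the densities of states. All other $O(1)$ terms are common to all walls and cancel in our ratios \cite{g}. This applies to the scalar wall with $p>\frac12$, for which
\begin{equation}
\ln C(p)=\frac12\int\big[a_{2p}L_1+(a_{2p-1}+a_{2p+1})L_2\big]\,du .
\label{C}
\end{equation}
It also applies to the Anderson wall with imaginary $w$, since $\varphi_s$ then enters the spin equation like one more real momentum. Its partition function is the first member, $X=X_1$, of one of the two families of even functions
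\begin{align}
\ln X_n(w)&=nh+\sum_m(K_{nm}*L^s_m)(iw), &n&\ge1,\nonumber\\
\ln Y_n(w)&=\Big(a_{n-1}*L_1+a_n*L_2+\sum_mK_{n-2,m}*L^c_m\Big)(iw), &n&\ge2 .
\label{XY}
\end{align}
These integrals represent $X_n$ and $Y_n$ for $|{\rm Re}\,w|\le\frac12$, where the real parts of all the kernels are positive. In this strip, therefore, $1\le|X_n|,|Y_n|\le R^n$ for some constant $R$. Likewise $1\le|C|\le R$ for ${\rm Re}\,p\ge\frac12$.

Put
\[
D_n(w)=C(\tfrac n2+w)\,C(\tfrac n2-w),\qquad g(w)=f(w+\tfrac12)f(w-\tfrac12)=e^{2\beta(\Lambda^2+w^2)} .
\]
By (\ref{C}), $\ln D_n=a_n*L_1+(a_{n-1}+a_{n+1})*L_2$. With $u=iw$, the equations (\ref{TBA}) become
\begin{equation}
\frac1{\eta_1}=\frac{fX_1Y_3}{D_2},\quad \frac1{\eta_2}=\frac{gX_2}{Y_2},\quad \zeta_1=\frac{X_2}{Y_2},\quad
\zeta_{n\ge2}=\frac{X_{n+1}X_{n-1}}{D_n},\quad \xi_n=\frac{Y_{n+3}Y_{n+1}}{D_{n+2}} .
\label{YT}
\end{equation}
Write $F^\pm(w)=F(w\pm\frac12)$, and use $a_n(u+\frac i2)+a_n(u-\frac i2)=a_{n+1}(u)+a_{n-1}(u)$ in (\ref{XY}). This gives
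\begin{align*}
X_1^+X_1^-&=X_2(1+1/\zeta_1), & X_n^+X_n^-&=X_{n+1}X_{n-1}(1+1/\zeta_n)\quad(n\ge2),\\
Y_2^+Y_2^-&=D_2(1+1/\eta_1), & Y_n^+Y_n^-&=Y_{n+1}Y_{n-1}(1+1/\xi_{n-2})\quad(n\ge3).
\end{align*}
Also $D_1=Y_2(1+1/\eta_2)$. In particular, by (\ref{YT}),
\begin{equation}
X_1^+X_1^-=X_2+Y_2,\qquad D_1=Y_2+gX_2 .
\label{corner}
\end{equation}
If we define
\begin{equation}
X_0=1-g,\qquad Y_0=g-1,\qquad Y_1=fX_1,
\label{ends}
\end{equation}
all these relations take a single form:
\begin{equation}
X_n^+X_n^-=X_{n+1}X_{n-1}+D_n,\qquad Y_n^+Y_n^-=Y_{n+1}Y_{n-1}+D_n\qquad(n\ge1).
\label{Hirota}
\end{equation}
Equations (\ref{corner}) and (\ref{Hirota}) continue $X_n$, $Y_n$ and $C$ meromorphically to the whole plane, in steps of $\frac12$. The continuations of $X_1$ and $C$ are the entire functions of Sec.~II.

Equations (\ref{Hirota}) are of Hirota type and have an associated linear problem \cite{KLWZ}. Define
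\begin{equation}
\hat A(p)=\frac{C(p+\frac12)\,X_{n-1}(p-\frac{n+1}2)+C(p-\frac12)\,X_{n+1}(p-\frac{n-1}2)}{X_n(p-\frac n2)},
\label{A}
\end{equation}
and define $\hat B$ by the same formula with $Y$ in place of $X$. The right-hand side does not depend on $n\ge1$. To see this, put $w=p-\frac n2$, subtract the expression for $n+1$ from that for $n$, and clear the denominators. By (\ref{Hirota}) the result is
\[
-C(p+\tfrac12)\,D_n(w-\tfrac12)+C(p-\tfrac12)\,D_{n+1}(w),
\]
which vanishes by the definition of $D_n$.

Now take $n=1$, clear the denominators in the formulas for $\hat A$ and $\hat B$, and add the two equations. The terms with $X_0$ and $Y_0$ cancel. Using (\ref{corner}) and (\ref{ends}), we find
\begin{equation}
C(p-\tfrac12)\,X_1(p+\tfrac12)=\hat A(p)+f(p-\tfrac12)\,\hat B(p).
\label{split2}
\end{equation}

This has the same form as (\ref{split}), and we now show that such a decomposition is unique. For ${\rm Re}\,p\ge1$, choose $n\ge3$ with $|{\rm Re}\,p-\frac n2|\le\frac12$. The denominator in (\ref{A}) then has modulus at least $1$. The numerator needs $X_m$ with $m\ge2$ for $|{\rm Re}\,w|\le1$. One step of (\ref{Hirota}) provides it, again with a denominator of modulus at least $1$. The same holds for $Y_m$. Hence $\hat A$ and $\hat B$ are analytic for ${\rm Re}\,p\ge1$ and grow at most exponentially in ${\rm Re}\,p$.

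Subtracting (\ref{split2}) from (\ref{split}) gives
\[
B-\hat B=-\frac{A-\hat A}{f(p-\frac12)} .
\]
By (\ref{bound}), the left-hand side is analytic and exponentially bounded in the half-plane. The right-hand side decays like a Gaussian along the real axis. A function that is analytic and exponentially bounded in a half-plane, and decays faster than any exponential along an interior ray, vanishes identically by the Phragm\'en--Lindel\"of principle \cite{Boas}. Therefore
\[
A=\hat A,\qquad B=\hat B .
\]

Equation (\ref{A}) is thus the partition function of the spin-$1/2$ impurity for every $p$. Higher spins follow from (\ref{fusion}). Let $Q_1$ and $Q_2$ be two solutions of the Baxter equation
\begin{equation}
C(y+\tfrac12)\,Q(y-1)+C(y-\tfrac12)\,Q(y+1)=A(y)\,Q(y)
\label{Baxter}
\end{equation}
on the lattice $y\in p+S+\frac12+\mathbb Z$. Their Casoratian is proportional to $C$, so we can normalize them by
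\[
Q_1(y-\tfrac12)Q_2(y+\tfrac12)-Q_2(y-\tfrac12)Q_1(y+\tfrac12)=C(y).
\]
Then
\begin{equation}
z_S(p)=Q_1(p-S-\tfrac12)\,Q_2(p+S+\tfrac12)-Q_2(p-S-\tfrac12)\,Q_1(p+S+\tfrac12),
\label{main}
\end{equation}
because the right-hand side satisfies (\ref{fusion}) and equals $C$ and $A$ for $S=0$ and $\frac12$.

Equations (\ref{TBA})--(\ref{XY}) and (\ref{corner})--(\ref{main}) solve the impurity problem at all temperatures. The two ghost spins of Ref.~\cite{WE} survive as the two arguments in (\ref{main}), but nothing happens when $2p$ crosses an integer. Functional relations for impurity partition functions are familiar in the chiral Kondo problem \cite{BLZ}, and fusion of defects with boundaries has been studied in Ref.~\cite{HJL}. The new ingredient here is the decomposition (\ref{split}) together with its uniqueness, which takes the place of a classification of boundary strings.

\section{Ground state properties}

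We take $\Lambda>0$ and let $T\to0$ at fixed $h$. Put $G(u)=1/(2\cosh\pi u)$, $\epsilon_-=\min(\epsilon,0)$ and $\epsilon_+=\max(\epsilon,0)$. Equations (\ref{TBA}) imply $\eta_2=e^{\beta\epsilon}/\zeta_1$ and
\begin{align}
\ln\zeta_n&=G*\big[\ln(1+\zeta_{n+1})+\ln(1+\zeta_{n-1})-\delta_{n1}L_1-\delta_{n2}L_2\big],\nonumber\\
\ln\xi_n&=G*\big[\ln(1+\xi_{n+1})+\ln(1+\xi_{n-1})+\delta_{n1}L_1\big],\label{local}\\
\ln\eta_1&=G*\big[\beta\epsilon+L_2-\ln(1+\zeta_1)-\ln(1+\xi_1)\big],\nonumber
\end{align}
with $\zeta_0=\xi_0=0$. Hence $\zeta_2\sim e^{\beta G*\epsilon_-}$ and $1/\eta_1\sim e^{-\beta G*\epsilon_+}$ are exponentially small. The other functions tend to the standard constant solution \cite{WE,AD}:
\begin{equation}
\zeta_1\to1,\qquad 1+\zeta_n\to d_{n-1}^2\ \ (n\ge2),\qquad 1+\xi_n\to(n+1)^2 .
\label{plateau}
\end{equation}
Under the integrals, $L_2=-\beta\epsilon_-+o(1)$. The pairs fill $|u|<\Lambda$, and the total electron density is $4\Lambda/\pi$.

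The function $\Phi$ of (\ref{Ei}) is analytic on the real line and satisfies
\begin{equation}
\Phi(y)=\frac12\int a_{2y}\,\epsilon_-\,du\quad(y\ge0),\qquad \Phi(y)+\Phi(-y)=-2(y^2+\Lambda^2)=-T\ln g(y).
\label{Phi}
\end{equation}
We remove the expected exponentials by defining
\[
\bar z_S=z_S\,e^{\beta E_i},\qquad \bar X_n(w)=X_n(w)\,e^{\beta[\Phi(n/2+w)+\Phi(n/2-w)]} .
\]
The first formula also defines $\bar C$ and $\bar A$. We rescale $B$ like $A$, and $Y_n$ like $X_n$. Equations (\ref{fusion}), (\ref{Hirota}) and (\ref{A}) keep their form for the barred functions, and $\bar X_0=1/g-1\to-1$ for all real $w$.

From (\ref{C}), $\bar C(p)\to1$ for $p\ge\frac12$. Inside the strip we have $\ln X_n=G*\ln(X_n^+X_n^-)$, and similarly for $Y_n$ with $n\ge2$. For $|w|\le\frac12$, Eq.~(\ref{plateau}) then gives
\begin{equation}
\bar X_n\to d_{n-1},\qquad \bar Y_n\to n-1\quad(n\ge2),\qquad
\bar X_1\simeq\sqrt2\,e^{-\beta\sigma(w)},\qquad \bar Y_1=O(1).
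\label{strip}
\end{equation}
Here $\sigma(w)=-(G*\epsilon_-)(iw)$. Since ${\rm Re}\,G(u-iw)$ is a non-negative kernel of weight $\frac12$, we have $0<\sigma\le\Lambda^2$. The bound on $\bar Y_1=f\bar X_1$ follows from $G*\epsilon=u^2-\mu$, which gives $fe^{-\beta\sigma}=e^{-\beta G*\epsilon_+}\le1$. We extend these limits to all real arguments in three steps.

(i) \emph{The region $p\ge1$.} One step of (\ref{Hirota}), with $d_n^2=1+d_{n+1}d_{n-1}$, shows that for $n\ge2$ and $|w|\le1$ we still have $\bar X_n\to d_{n-1}$ and $\bar Y_n=O(1)$. Equation (\ref{A}) with $n\ge3$ then yields
\[
\bar A(p)\to\frac{d_{n-2}+d_n}{d_{n-1}}=d_2,\qquad \bar B(p)=O(1)\qquad(p\ge1).
\]

(ii) \emph{The function $\bar X_1$.} For $0\le y\le1$, Eq.~(\ref{corner}) reads
\[
\bar X_1(y+\tfrac12)\,\bar X_1(y-\tfrac12)=\frac{\bar X_2(y)+\bar Y_2(y)}{g(y)} .
\]
As $\sigma\le\Lambda^2$, it follows that $\bar X_1(y+\frac12)=O(e^{-\beta\Lambda^2})$. For $p\ge1$, Eq.~(\ref{split}) gives
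\[
\bar C(p-\tfrac12)\,\bar X_1(p+\tfrac12)=\frac{\bar A(p)}{g(p)}+\frac{\bar B(p)}{f(p+\frac12)},
\]
which is exponentially small because $\mu>-\frac14$. Thus $\bar X_1(w)\to0$ for every real $w$.

(iii) \emph{All real $p$.} We use (\ref{A}) for $p\ge1$, where $\bar A$ and $\bar C$ are known. With $n=1$ it gives $\bar X_2(p)\to1$. Together with step (i) and evenness, this shows that $\bar X_2\to1$ on the whole real line. With $n=2$ it gives in the same way $\bar X_3\to d_2$ on the whole real line. The $n=1$ member of (\ref{Hirota}) now yields
\[
\bar C(\tfrac12+y)\,\bar C(\tfrac12-y)=\bar X_1^+\bar X_1^--\bar X_0\bar X_2\to1,
\]
so $\bar C\to1$ everywhere. Finally, (\ref{A}) with $n=2$ gives $\bar A\to d_2$ everywhere.

The recursion (\ref{fusion}) has now become $d_2\,\bar z_S=\bar z_{S+1/2}+\bar z_{S-1/2}$ in the limit. Its solution is $\bar z_S\to d_{2S+1}$, which is Eq.~(\ref{lowT}). Consequently
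\begin{equation}
S_{\rm res}=\ln(2S+1),\qquad M_{\rm res}=S\qquad\text{for all }V .
\end{equation}
The ground state energy (\ref{Ei}) is analytic in $V$, so there is no quantum phase transition. The electron density at the impurity,
\begin{equation}
\frac{\partial E_i}{\partial p}=\frac4\pi\sum_\pm\Big[\Lambda-y_\pm\,{\rm arccot}\frac{y_\pm}\Lambda\Big],\qquad y_\pm=p\pm(S+\tfrac12),
\end{equation}
rises smoothly as the potential is lowered.

It is instructive to see why the Furusaki--Nagaosa state loses. Let $b=S-p$ for general $S$. One electron binds for $b>0$, with $k=ib$. But the two-electron wave function
\begin{equation}
\psi=e^{-bx_1-(b+1)x_2}\;|S+1,S+1\rangle\otimes|\text{channel singlet}\rangle
\label{pair}
\end{equation}
also satisfies all the matching conditions of (\ref{H}) on the half-line, and it is normalizable for $b>-\frac12$. Reference \cite{WE} excluded such a pair by analogy with a lattice model. The Hamiltonian (\ref{H}) contains no such restriction.

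The energies of both configurations in the Fermi sea follow directly from (\ref{BAE}). A factor $e_x$ in the equation for the pairs shifts the energy by ${\rm sgn}(x)\,\Phi(|x|/2)$. A factor $e_x$ with $x\ge1$ in the spin equation shifts it by
\[
\frac12\int(a_{x-1}+a_{x+1})\,G*\epsilon_-\,du=\Phi(x/2).
\]
We take $p\ge-S$, so that $2y_+\ge1$.

With the bound pair (\ref{pair}), the pair equation has the factor $e_{-2b-1}e_{-2b-3}$ and the spin equation has $e_{2b+3}e_{2y_+}$. By (\ref{Phi}), the energy is
\[
-b^2-(b+1)^2-2\mu-\Phi(b+\tfrac12)+\Phi(y_+)=\Phi(y_-)+\Phi(y_+)=E_i .
\]
This state is therefore the ground state, and it confirms (\ref{Ei}) independently of Sec.~III. The bound pair raises the local spin to $S+1$, and the spin-1 pairs of the host screen it back to $S$.

With the single root $k=ib$, which is the configuration of Ref.~\cite{WE}, the two factors are $e_{-2b-1}^2$ and $e_{2b+1}e_{2y_+}$. The energy is $-b^2-\mu-\Phi(b+\frac12)+\Phi(y_+)$. Restoring $c$, we find that this state lies above the ground state by
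\begin{equation}
\Delta_{\rm FN}=c^2(S-p+1)^2+\mu>\tfrac34c^2\qquad(-S\le p<S).
\label{FN}
\end{equation}
An unpaired electron in the bulk costs only $(G*\epsilon_+)(0)=\sigma(0)-\mu\le\frac14$, that is, at most $c^2/4$. The Furusaki--Nagaosa state is thus not the lowest even at fixed odd particle number.

\section{Low-temperature properties}

Equation (\ref{lowT}) gives the Curie constant of a free spin $S$. We can also find the leading correction. Up to terms that vanish as a power of $T$, the only error in Sec.~IV comes from the approach of $\zeta_n$ to (\ref{plateau}).

Near each of the two spinon Fermi points, at $\pi|u|\simeq\ell=\ln(D/T)$ with $D$ the spinon bandwidth, the equations for $\zeta_n$ are those of the two-channel Kondo model. Their known expansion on the underscreened side \cite{AD} replaces $h$ in (\ref{plateau}) by $h(1+1/\ell)$ at leading logarithmic order. At this order the contributions of the two Fermi points add, so that $h\to h(1+2/\ell)$. Steps (i)--(iii) carry this replacement to all real $p$, and
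\begin{equation}
\chi_i=\frac{S(S+1)}{3T}\Big[1+\frac4{\ln(D/T)}+\cdots\Big].
\label{chi}
\end{equation}
Neither the Curie constant nor its leading correction depends on $V$. This replaces the effective moment $\sqrt{S^2+p^2}$ of Ref.~\cite{WE}.

The coefficient in (\ref{chi}) agrees with one-loop scaling. In the presence of the marginal bulk interaction the Kondo coupling obeys $dj/d\ell=j^2+j/\ell$ \cite{LSA,ZKGA}. Its ferromagnetic solutions approach $j=-2/\ell$, and with two channels the Knight shift is $h\to h(1-j)$.

We add three checks that do not rely on the string hypothesis.

(i) \emph{First order in the fugacity.} Put $\omega(y)=\frac12e^{\beta y^2}{\rm erfc}(y\sqrt\beta)$. To this order the solution of (\ref{Hirota}) has
\[
C=1+2e^{\beta\mu}d_2\,\omega(p),\qquad X_n=d_{n+1}+2e^{\beta\mu}d_n\sum_\pm\omega(\tfrac{n+1}2\pm w).
\]
Equations (\ref{A}) and (\ref{fusion}) then give
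\[
z_S=d_{2S+1}+2e^{\beta\mu}\big[d_{2S+2}\,\omega(p-S)+d_{2S}\,\omega(p+S+1)\big].
\]
This is the result of the one-electron problem, in which total spins $S\pm\frac12$ see scalar walls of strengths $p-S$ and $p+S+1$. It holds for all $p$ and includes the bound states.

(ii) \emph{Low density.} As $\Lambda\to0$, we have $\Phi(y)\to-2y^2\theta(-y)$. For $p>-S-\frac12$ this gives $E_i=-2(b+\frac12)^2\theta(b+\frac12)$. That is the energy of the exact eigenstate (\ref{pair}), measured from a free pair at rest.

(iii) \emph{Weak coupling.} In the original units, $E_i=\sum_\pm\Phi[V/2\pm c(S+\frac12)]$, where $\Lambda$ is the Fermi momentum. At $c=0$ this equals $2\Phi(V/2)$, the value for four species of free fermions. The $S$-dependent term of order $c^2$ is $c^2S(S+1)\Phi''(V/2)$. Second-order perturbation theory in $J$ gives the same, because the spin average of $(c\,\boldsymbol\tau\cdot\mathbf S)^2$ is $c^2S(S+1)$, while a scalar shift $\delta$ of $V/2$ contributes $\delta^2\Phi''$ at second order.

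\section{Concluding remarks}

We have obtained the impurity partition function of the integrable ferromagnetic Kondo model of two half-chains for arbitrary spin, potential, temperature and field. The potential changes the charge bound to the impurity continuously, and it never changes the spin that is left over. The impurity is asymptotically free, with residual entropy $\ln(2S+1)$, on both sides of $V=|SJ|$. The composite with one bound electron has the finite excitation energy (\ref{FN}), because a second electron from the other half-chain always binds to it.

These conclusions concern the Hamiltonian (\ref{H}), in which each half-chain keeps its own electrons and $J/c$ is fixed. They do not rule out the Furusaki--Nagaosa fixed point in a chain with tunneling through the impurity site. The contribution of the bare open end cancels in our ratios and has not been studied here.

The method needs the TBA only for walls that bind nothing, together with an identity of the type (\ref{split}). We expect it to apply to more channels and to the open $t$--$J$ chain. It would be worthwhile to re-examine in this way the entropy jumps reported for related models \cite{ghost}.

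\end{document}
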